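# Hadamard states for decomposable Green-hyperbolic operators via classical solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fewster has extended the Hadamard condition to bosonic and fermionic fields governed by Green-hyperbolic operators with a decomposable Pauli–Jordan propagator. He proved that the resulting class of states is stable under propagation, pull-backs, scattering, tensor products and partial traces, and hence under nonselective measurements.

We give a shorter proof, under slightly weaker hypotheses, by reducing these results to a fact about classical solutions. A state is Hadamard exactly when every solution dominated by its two-point function has negative frequency, and negative frequency propagates away from a Cauchy surface. We also reprove the equivalence of the known definitions of Hadamard states for the Proca field, with a Hodge duality identity taking the place of polarisation sets.

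## 1 Introduction

A quantum field on a curved spacetime has no vacuum to serve as a reference, so its physical states are selected by their short-distance behaviour. For the Klein–Gordon field the accepted criterion is the Hadamard condition, whose preservation in time was established in [11] and whose precise formulation is due to Kay and Wald [14]. Radzikowski [18] recast it in terms of the wavefront set of the two-point function $W$. By later work [19, 25], it amounts to
$$\mathrm{WF}(W)\subset\mathcal N^+\times\mathcal N^-,$$
where $\mathcal N^\pm$ are the bundles of nonzero future/past-directed null covectors.

Fewster [7] observed that the null cones can be replaced by any disjoint pair of opposite closed cones $\mathcal V^\pm$, provided that the Pauli–Jordan propagator obeys
$$\mathrm{WF}(E_P)\subset(\mathcal V^+\times\mathcal V^-)\cup(\mathcal V^-\times\mathcal V^+).$$
This accommodates the Dirac and Proca fields, as well as systems with several propagation speeds. The central results of [7] are the basic and permanence properties of the corresponding Hadamard states (Theorems 5.4, 5.9, 5.16 and 5.22–5.24 there). They lead to the theorem that a nonselective measurement in the framework of [10] takes Hadamard states to Hadamard states (Theorem 6.1 there).

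Our aim is to prove these results more simply. In [7], two-point functions are transported by tensor squares of operators. The measurement theorem thus rests on a wavefront estimate for such squares (Lemma 5.14 and Appendix A), on regularity of several families of morphisms (Lemma 5.15), on the pull-back theorem, and on smoothness of one-point functions. We bypass all four steps. Call a linear functional $\phi$ on test sections a *mode* of a state if
$$|\phi(f)|^2\le c\,W(\bar f,f)$$
for some constant $c$. Modes solve the classical field equation, and two facts about them suffice:

1. A state is Hadamard if and only if all its modes have wavefront set in $\mathcal V^-$ (Theorem 3.3).
2. A solution whose wavefront set avoids $\mathcal V^+$ near a Cauchy surface has wavefront set in $\mathcal V^-$ everywhere (Lemma 3.5).

The second fact is a single application of the textbook bound for an operator acting on a distribution in one variable. Its hypothesis is weaker than its conclusion, even near the Cauchy surface, so it handles a change of cones as well as a change of time. Propagation, scattering, partial traces and the measurement theorem (Theorem 4.1) all follow from it in a few lines. Along the way we find that higher $n$-point functions are automatically distributions, that the support hypothesis for push-forwards in [7] is redundant, and that system and probe may be correlated initially.

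The other principal result of [7] is that the definitions of Hadamard state for the Proca field given by Fewster and Pfenning [9] and by Moretti, Murro and Volpe [17] agree. Its proof uses the polarisation set computation of [8] and the existence of scalar Hadamard states. Our proof (Theorems 5.1 and 5.2) needs neither. The existence theorems in [7], which draw on other work, and its results on polarisation sets are not reproved here.

Several ingredients have earlier sources. The Hilbert space form of the Hadamard condition is due to Strohmaier, Verch and Wollenberg [25], and the detection of vector-valued wavefront sets by linear functionals appears in Appendix A of Sanders' thesis [20]. The modes make up the Hilbert subspace that Schwartz [24] associates with a positive kernel. Propagating the Hadamard condition by composing kernels with the timeslice formula is standard; see [15]. Closest in spirit is the work of Contini and Strohmaier [5], who treat quasifree Klein–Gordon states with Dirichlet boundary conditions by propagating positive energy in one variable. A related use of wavefront mapping properties occurs in [16, Appendix A]. Our contribution is to make the reduction to classical solutions work for arbitrary states of arbitrary decomposable operators, and to derive the theory from it.

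Section 2 fixes notation and lists the facts we quote. Section 3 contains the general theory, which is applied to measurements in Section 4 and to the Proca field in Section 5. Section 6 concludes.

## 2 Preliminaries

**Green-hyperbolic operators.** Let $M$ be globally hyperbolic, and let $B\to M$ be a finite-rank complex vector bundle with a nondegenerate hermitian metric and a compatible conjugation $\mathcal C$. Write $\mathscr D(B)$ for the test sections and $\langle f,h\rangle=\int_M(\mathcal Cf,h)\,\mathrm{dvol}$. A distribution is a continuous linear functional on $\mathscr D(B)$, and smooth sections are regarded as distributions through this pairing.

Throughout, $P$ is a real, formally hermitian Green-hyperbolic operator. That is, $P$ is a formally hermitian differential operator that commutes with $\mathcal C$ and has Green operators satisfying
$$PE_P^\pm f=E_P^\pm Pf=f,\qquad \operatorname{supp}E_P^\pm f\subset J^\pm(\operatorname{supp}f)\qquad(f\in\mathscr D(B)).$$
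These are unique, and $E_P=E_P^--E_P^+$ maps $\mathscr D(B)$ continuously into the space $\Gamma^\infty_{\rm sc}(B)$ of spatially compact smooth sections [2]. The bidistribution $E_P(f,h)=\langle f,E_Ph\rangle$ is antisymmetric.

A *Cauchy neighbourhood* is an open causally convex set $N$ containing a Cauchy surface of $M$. Examples are open Cauchy slabs and the sets $M^\pm=M\setminus J^\mp(U)$ for temporally compact $U$ [2, 23]. Choose two disjoint Cauchy surfaces in $N$ [3], and a smooth real function $\chi$ equal to $1$ before the first and $0$ after the second. The closed slab between them lies in $N$ and meets $J^+(K)\cup J^-(K)$ compactly for each compact $K$. Hence $L=[P,\chi]E_P$ maps $\mathscr D(B)$ into $\mathscr D(B|_N)$, and
$$f-Lf=P\big(\chi E_P^+f+(1-\chi)E_P^-f\big)\in P\mathscr D(B).\tag{2.1}$$

**Quantisation.** The unital $*$-algebra $\mathcal A(P)$ has generators $\Phi(f)$, linear in $f\in\mathscr D(B)$, and relations
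$$\Phi(f)^*=\Phi(\mathcal Cf),\qquad\Phi(Pf)=0,\qquad\Phi(f)\Phi(h)-\epsilon\,\Phi(h)\Phi(f)=G(f,h)1,\tag{2.2}$$
where $G(f,h)=\mathrm iE_P(f,Rh)$. For bosons, $\epsilon=1$ and $R=\mathrm{id}$. For fermions, $\epsilon=-1$ and $R$ is a given hermitian bundle automorphism that commutes with $P$ and anticommutes with $\mathcal C$. In both cases $\mathrm{WF}(G)=\mathrm{WF}(E_P)$.

A state $\omega$ has $n$-point functions $W^{(n)}(f_1,\dots,f_n)=\omega(\Phi(f_1)\cdots\Phi(f_n))$. Writing $W=W^{(2)}$ and ${}^tW(f,h)=W(h,f)$, we have $W-\epsilon\,{}^tW=G$. No continuity is assumed of states.

A *morphism* $S:P_1\to P_2$ is a linear map $\mathscr D(B_1)\to\mathscr D(B_2)$ that intertwines the conjugations and the maps $R$, sends $P_1\mathscr D(B_1)$ into $P_2\mathscr D(B_2)$, and obeys $E_{P_2}(Sf,Sh)=E_{P_1}(f,h)$. It induces a homomorphism $\mathcal A(S):\Phi(f)\mapsto\Phi(Sf)$. It is *Cauchy* if $\mathscr D(B_2)=S\mathscr D(B_1)+P_2\mathscr D(B_2)$, and then $\mathcal A(S)$ is an isomorphism.

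Suppose that $P$ and $Q$, with the same $B$ and $R$, agree outside a temporally compact set $U$. Their Green operators then agree within each of $M^\pm$, so (2.1) yields isomorphisms $\tau^\pm:\mathcal A(P)\to\mathcal A(Q)$ determined by
$$\tau^\pm\Phi_P(f)=\Phi_Q(f)\qquad(\operatorname{supp}f\subset M^\pm).\tag{2.3}$$
The *scattering automorphism* is $\Theta=(\tau^-)^{-1}\tau^+$ [10].

**Wavefront sets.** In a chart, put $e_k(x)=\mathrm e^{\mathrm ik\cdot x}$. We use the following facts from [12, Chapter 8], applied componentwise.

**(W1)** A point $(x,k_0)$ lies outside $\mathrm{WF}(\phi)$ if and only if $\phi(fe_k)$ decays rapidly in a conic neighbourhood of $k_0$, for all $f$ supported near $x$. Moreover, the decay holds on every closed cone $C$ such that $\operatorname{supp}f\times C$ avoids $\mathrm{WF}(\phi)$ (Lemma 8.2.1). On a product manifold it suffices to test with tensor products. Replacing moduli by norms defines the wavefront set of a Hilbert space valued distribution [25].

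**(W2)** Differential operators do not enlarge wavefront sets. The wavefront set of a sum lies in the union of those of the summands, with equality if they are disjoint. That of a tensor product lies in the product of those of the factors, with zero sections adjoined (Theorem 8.2.9).

Call a continuous linear map $T:\mathscr D(B_1)\to\mathscr D(B_2)$ *tame* if it has two properties. First, sections supported in a given compact set have images supported in a common compact set. Second, both covectors are nonzero at every point of the wavefront set $\mathrm{WF}(T)$ of its kernel $(h,f)\mapsto\langle h,Tf\rangle$. Put
$$T^\bullet\Gamma=\{(x,k):(y,-l;x,k)\in\mathrm{WF}(T)\text{ for some }(y,l)\in\Gamma\}.$$

**(W3)** If $T$ is tame, then $\mathrm{WF}(\phi\circ T)\subset T^\bullet\mathrm{WF}(\phi)$ for every distribution $\phi$ (Theorem 8.2.13).

**(W4)** Let $T$ be tame, and let $F$ be a bidistribution with no vanishing covectors in its wavefront set. If $(z,q;x,k)\in\mathrm{WF}(F\circ(1\otimes T))$, then $(x,k)\in T^\bullet\{(y,l)\}$ for some $(z,q;y,l)\in\mathrm{WF}(F)$. The same holds in the first argument (Theorem 8.2.14).

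Fact (W4) is not needed for the measurement theorem.

## 3 Generalised Hadamard states

### 3.1 Modes and the Hadamard condition

**Definition 3.1** ([7]). Let $\mathcal V^+$ be a closed conic subset of $T^*M\setminus0$ that is disjoint from $\mathcal V^-=-\mathcal V^+$. The operator $P$ is *$\mathcal V^\pm$-decomposable* if
$$\mathrm{WF}(E_P)\subset(\mathcal V^+\times\mathcal V^-)\cup(\mathcal V^-\times\mathcal V^+).$$
A state on $\mathcal A(P)$ is then *$\mathcal V^+$-Hadamard* if its $n$-point functions are distributions and $\mathrm{WF}(W)\subset\mathcal V^+\times\mathcal V^-$.

We assume from now on that $P$ is $\mathcal V^\pm$-decomposable, and omit the cones from the terminology when they are clear.

**Definition 3.2.** A *mode* of a state $\omega$ is a linear functional $\phi$ on $\mathscr D(B)$ such that $|\phi(f)|^2\le c\,W(\mathcal Cf,f)$ for some constant $c$ and all $f$.

Every mode annihilates $P\mathscr D(B)$. Suppose $\omega(A)=(\psi,\pi(A)\psi)$ in some Hilbert space representation, for instance the GNS representation, and set
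$$u(f)=\pi(\Phi(f))\psi .$$
Then $\|u(f)\|^2=W(\mathcal Cf,f)$. By the Riesz theorem, the modes are exactly the functionals $(\xi,u(\cdot))$, with $\xi$ ranging over the whole Hilbert space.

**Theorem 3.3.** *For any state $\omega$, represented as above, the following are equivalent:*

*(a) $\omega$ is $\mathcal V^+$-Hadamard;*

*(b) $u$ is a Hilbert space valued distribution with $\mathrm{WF}(u)\subset\mathcal V^-$;*

*(c) every mode of $\omega$ is a distribution with wavefront set in $\mathcal V^-$.*

*Proof.* (a)⇒(b). Continuity of $u$ follows from that of $W$. Furthermore $\|u(fe_k)\|^2=W((\mathcal Cf)e_{-k},fe_k)$, so (W1) gives
$$(x,k)\in\mathrm{WF}(u)\ \Longrightarrow\ (x,-k;x,k)\in\mathrm{WF}(W).\tag{3.1}$$

(b)⇒(c) is the Cauchy–Schwarz inequality.

(c)⇒(b). Weakly bounded subsets of a Hilbert space are bounded. Thus $u$ maps bounded sets to bounded sets, and so is continuous. Each point outside $\mathcal V^-$ has a neighbourhood $O\times C$ that avoids $\mathcal V^-$, with $C$ a closed cone. For $f$ supported in $O$ and any $r\in\mathbb N$, the set $\{|k|^ru(fe_k):k\in C\}$ is weakly bounded by (W1), and hence bounded.

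(b)⇒(a). Using (2.2), any field $\Phi(f)$ in a product can be moved to the right-hand end, at the cost of terms in which $f$ enters only through some $G(f,h)$. Since $\omega(A\Phi(f))=(\pi(A^*)\psi,u(f))$, each $W^{(n)}$ is separately continuous. It is therefore a distribution, by the kernel theorem.

The Cauchy–Schwarz inequality bounds $|W^{(n)}(f_1e_{k_1},\dots,f_ne_{k_n})|$ by $\|u(f_ne_{k_n})\|$ times the square root of a value of $W^{(2n-2)}$, and the latter grows at most polynomially in $k_1,\dots,k_{n-1}$. Taking adjoints gives the corresponding bound for the first argument. Consequently
$$(x_1,k_1;\dots;x_n,k_n)\in\mathrm{WF}(W^{(n)})\ \Longrightarrow\ (x_1,k_1)\in\mathcal V^+\cup0\ \text{ and }\ (x_n,k_n)\in\mathcal V^-\cup0.\tag{3.2}$$
In particular $\mathrm{WF}(W)$ and $\mathrm{WF}({}^tW)$ are disjoint, so their union is $\mathrm{WF}(G)=\mathrm{WF}(E_P)$. Decomposability now gives
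$$\mathrm{WF}(W)=\mathrm{WF}(E_P)\cap(\mathcal V^+\times\mathcal V^-).\tag{3.3}$$
∎

The first step used only $W$, so the requirement on the other $n$-point functions in Definition 3.1 is redundant. The familiar elementary properties follow quickly.

**Corollary 3.4.** *Let $\omega$ be Hadamard.*

*(a) Its two-point function obeys (3.3), and differs from that of any other Hadamard state by a smooth kernel.*

*(b) Its one-point function is smooth.*

*(c) There is a quasifree Hadamard state with the same two-point function.*

*(d) Its convex combinations with other Hadamard states are Hadamard, and so is $\omega(A^*\,\cdot\,A)$ whenever $\omega(A^*A)=1$.*

*(e) Any state $\omega'$ such that $\omega'(A^*A)\le c\,\omega(A^*A)$ for some $c$ and all $A$ is Hadamard.*

*Proof.* (a) A difference $F$ of two-point functions obeys $F=\epsilon\,{}^tF$. Its wavefront set therefore lies in both $\mathcal V^+\times\mathcal V^-$ and $\mathcal V^-\times\mathcal V^+$, and is empty.

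(b) Take $n=1$ in (3.2).

(c) Every two-point function is that of a quasifree state [1, 13].

(d) Convexity is clear. For the rest we argue as in [7, Corollary 5.11]. Condition (b) of Theorem 3.3 is preserved by linear combinations of vectors, so it suffices to check it for $\pi(A)\psi$ with $A$ a product of fields. By (2.2), $\pi(\Phi(f)A)\psi$ equals $\pm\pi(A)u(f)$ plus fixed vectors multiplied by smooth distributions $G(f,h)$. Finally,
$$\|\pi(A)u(f)\|^2\le\|\pi(A^*A)u(f)\|\,\|u(f)\|,$$
and the first factor on the right grows at most polynomially when $f$ is replaced by $fe_k$.

(e) Every mode of $\omega'$ is a mode of $\omega$. ∎

### 3.2 Propagation

The dynamical input is a statement about classical solutions.

**Lemma 3.5.** *Let $N$ be a Cauchy neighbourhood, and let $\phi$ be a linear functional on $\mathscr D(B)$ that annihilates $P\mathscr D(B)$. Suppose $\phi|_N$ is a distribution whose wavefront set avoids $\mathcal V^+$. Then $\phi$ is a distribution and $\mathrm{WF}(\phi)\subset\mathcal V^-$.*

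*Proof.* By (2.1), $\phi=\phi|_N\circ L$. The kernel of $L=[P,\chi]E_P$ is obtained from that of $E_P$ by a differential operator, so $\mathrm{WF}(L)\subset\mathrm{WF}(E_P)$ and $L$ is tame. By (W3), any $(x,k)\in\mathrm{WF}(\phi)$ satisfies $(y,-l;x,k)\in\mathrm{WF}(E_P)$ for some $(y,l)\notin\mathcal V^+$. Since $(y,-l)\notin\mathcal V^-$, decomposability forces $(x,k)\in\mathcal V^-$. ∎

**Theorem 3.6.** *Let $\omega$ be a state and $N$ a Cauchy neighbourhood. Suppose $W|_{N\times N}$ is a distribution, and that no point of its wavefront set has its second covector in $\mathcal V^+$. Then $\omega$ is $\mathcal V^+$-Hadamard. In particular, a state that is Hadamard on an open Cauchy slab is Hadamard.*

*Proof.* The derivation of (3.1) is local. It shows that every mode restricts on $N$ to a distribution whose wavefront set avoids $\mathcal V^+$. Apply Lemma 3.5 to each mode, and then Theorem 3.3. ∎

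### 3.3 Pull-backs, push-forwards and scattering

In agreement with [7], a morphism $S:P_1\to P_2$ is called *regular* if it is tame and has a continuous formal transpose ${}^tS:\Gamma_{\rm sc}^\infty(B_2)\to\Gamma^\infty(B_1)$.

**Theorem 3.7.** *Let $S:P_1\to P_2$ be regular and let $P_2$ be $\mathcal V_2^\pm$-decomposable. Suppose $S^\bullet\mathcal V_2^\pm\subset\mathcal V_1^\pm$, for cones $\mathcal V_1^\pm$ as in Definition 3.1. Given a state $\omega_2$ on $\mathcal A(P_2)$, put $\omega_1=\omega_2\circ\mathcal A(S)$.*

*(a) $P_1$ is $\mathcal V_1^\pm$-decomposable, and $\omega_1$ is Hadamard if $\omega_2$ is.*

*(b) If $S$ is Cauchy, the converse holds too, so pull-back is a bijection between the two sets of Hadamard states.*

*Proof.* (a) By (W4),
$$\mathrm{WF}\big(E_{P_2}\circ(S\otimes1)\big)\subset(\mathcal V_1^+\times\mathcal V_2^-)\cup(\mathcal V_1^-\times\mathcal V_2^+).\tag{3.4}$$
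A second application, to $E_{P_1}=E_{P_2}\circ(S\otimes S)$, gives decomposability. If $(\pi,\psi)$ represents $\omega_2$, then $(\pi\circ\mathcal A(S),\psi)$ represents $\omega_1$. So the modes of $\omega_1$ are exactly the functionals $\phi\circ S$, with $\phi$ a mode of $\omega_2$. Now use (W3) and Theorem 3.3.

(b) Take $\chi$ and $L$ as in (2.1) for $P_1$, and let $L'=[P_1,\chi]\,{}^tS\,E_{P_2}$, which is the operator used in [7]. Every test section of $B_2$ has the form $h=Sf+P_2g$. Since ${}^tSE_{P_2}S=E_{P_1}$, we have $L'h=Lf$. Hence $L'h$ has compact support, and $h-SL'h\in P_2\mathscr D(B_2)$.

Let $(K_j)$ be a compact exhaustion of $M_1$. The Fréchet space of sections supported in a given compact subset of $M_2$ is the union of its closed subspaces $\{h:\operatorname{supp}L'h\subset K_j\}$, so it equals one of them by Baire's theorem. Moreover $\mathrm{WF}(L')$ obeys the bound (3.4), because $\langle f,{}^tSE_{P_2}h\rangle=E_{P_2}(Sf,h)$. Thus $L'$ is tame, with $L'^\bullet\mathcal V_1^-\subset\mathcal V_2^-$.

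Every mode $\phi$ of $\omega_2$ equals $(\phi\circ S)\circ L'$, where $\phi\circ S$ is a mode of $\omega_1$. Again (W3) and Theorem 3.3 apply. ∎

The push-forward $S$ along a bundle isometry covering a spacetime embedding $\iota$ is regular, with $S^\bullet\Gamma\subset\iota^*\Gamma$, because its kernel is a smooth multiple of the delta distribution on the graph of $\iota$. For locally covariant theories, Theorem 3.7 and Corollary 3.4(d) therefore show that the Hadamard states form a covariant state space with the timeslice property.

Scattering can be treated without Theorem 3.7.

**Theorem 3.8.** *Let $P$ and $Q$ agree outside a temporally compact set $U$, and be decomposable with respect to $\mathcal V_P^\pm$ and $\mathcal V_Q^\pm$. Suppose $\mathcal V_P^+\cap\mathcal V_Q^-=\emptyset$ over $M\setminus U$, as happens if the cones coincide there. Then $\omega\mapsto\omega\circ\Theta$ is a bijection of the $\mathcal V_P^+$-Hadamard states.*

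*Proof.* By (2.3), a state $\varpi$ on $\mathcal A(Q)$ has the same two-point function on $M^\pm\times M^\pm$ as $\varpi\circ\tau^\pm$. By Theorem 3.6, either state is Hadamard if the other is. Hence composition with each of $\tau^\pm$ is a bijection between the Hadamard states of $Q$ and those of $P$. ∎

### 3.4 Tensor products and partial traces

The algebra $\mathcal A(P\oplus Q)$ is the tensor product of $\mathcal A(P)$ and $\mathcal A(Q)$, graded in the fermionic case. The partial traces of a state are its restrictions to the two factors.

**Theorem 3.9.** *Let $P$ and $Q$ be decomposable with $\mathcal V_P^+\cap\mathcal V_Q^-=\emptyset$, and put $\mathcal V^\pm=\mathcal V_P^\pm\cup\mathcal V_Q^\pm$. Then $P\oplus Q$ is $\mathcal V^\pm$-decomposable, and a state $\varphi$ on $\mathcal A(P\oplus Q)$ is $\mathcal V^+$-Hadamard if and only if its partial traces are $\mathcal V_P^+$-Hadamard and $\mathcal V_Q^+$-Hadamard respectively. In particular, a product state with Hadamard factors is Hadamard.*

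*Proof.* The cones $\mathcal V^\pm$ are disjoint and $E_{P\oplus Q}=E_P\oplus E_Q$, which gives decomposability. The two components of a mode of $\varphi$ are modes of its partial traces, so the "if" part follows from Theorem 3.3. Conversely, the two-point function of a partial trace is a component of that of $\varphi$. Its second covectors lie in $\mathcal V^-$, which avoids $\mathcal V_P^+$ and $\mathcal V_Q^+$, so Theorem 3.6 applies with $N=M$. ∎

### 3.5 Higher $n$-point functions

The truncated functions are defined recursively by
$$W^{(n)}(f_1,\dots,f_n)=\sum_{\mathcal P}\varepsilon(\mathcal P)\prod_{J\in\mathcal P}W_T^{(|J|)}(f_J),\tag{3.5}$$
where $\mathcal P$ runs over the partitions of $\{1,\dots,n\}$ into increasingly ordered blocks. For bosons, $\varepsilon=1$. For fermions, the state is assumed even, only blocks of even size occur, and $\varepsilon(\mathcal P)$ is the sign of the associated permutation. With (3.2) in hand, Sanders' argument [21] applies directly.

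**Theorem 3.10.** *For a Hadamard state, even in the fermionic case, $W_T^{(2)}-W$ and all $W_T^{(n)}$ with $n\ne2$ are smooth. Consequently, at each point of $\mathrm{WF}(W^{(n)})$ the nonzero covectors fall into disjoint pairs $i<j$ with $(x_i,k_i;x_j,k_j)\in\mathrm{WF}(W)$.*

*Proof.* Corollary 3.4(b) covers $n\le2$. We claim that for $n\ge3$, exchanging adjacent arguments $f_i,f_{i+1}$ multiplies $W_T^{(n)}$ by $\epsilon$. Subtract from (3.5) $\epsilon$ times its exchanged version. The left-hand side gives $G(f_i,f_{i+1})W^{(n-2)}$, and so do the partitions having $\{i,i+1\}$ as a block. Partitions that separate $i$ from $i+1$ cancel. Those placing both in a block of size between $3$ and $n-1$ cancel by induction. Only the one-block term remains, which proves the claim.

By (W2) and induction in (3.5), each $W_T^{(n)}$ inherits (3.2), since the first and last arguments are first and last in their blocks. For $n\ge3$, symmetry then puts every covector in $(\mathcal V^+\cup0)\cap(\mathcal V^-\cup0)=0$, so $W_T^{(n)}$ is smooth. The final assertion follows from (3.5) and (W2). ∎

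## 4 An application to measurement schemes

In the framework of [10], a system $P$ is coupled to a probe $Q$ by an operator $T$ that agrees with $P\oplus Q$ outside a temporally compact set $U$. Let $\tau^\pm:\mathcal A(P\oplus Q)\to\mathcal A(T)$ and $\Theta$ be as in Section 2. If system and probe are prepared in a state $\varphi$, usually a product $\omega\otimes\sigma$, then a nonselective measurement leaves the system in the state
$$\omega^{\rm n.s.}(A)=\varphi\big(\Theta(A\otimes1)\big).$$

**Theorem 4.1.** *Let $P$, $Q$ and $T$ be decomposable, and put $\mathcal V^\pm=\mathcal V_P^\pm\cup\mathcal V_Q^\pm$. Suppose that $\mathcal V_P^+\cap\mathcal V_Q^-=\emptyset$, and that $\mathcal V_T^+\cap\mathcal V^-=\emptyset$ over $M\setminus U$. If both partial traces of $\varphi$ are Hadamard, then $\omega^{\rm n.s.}$ is $\mathcal V_P^+$-Hadamard.*

This contains [7, Theorem 6.1], which assumes that $\varphi=\omega\otimes\sigma$ and that $\mathcal V_T^+=\mathcal V^+$ over $M\setminus U$.

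*Proof.* Each mode of $\varphi$ is a pair of modes of its partial traces, so $\varphi$ is $\mathcal V^+$-Hadamard by Theorem 3.3. The state $\varpi=\varphi\circ(\tau^-)^{-1}$ has the same two-point function as $\varphi$ on $M^-\times M^-$, so it is $\mathcal V_T^+$-Hadamard by Theorem 3.6.

Now $\omega^{\rm n.s.}(A)=\varpi(\tau^+(A\otimes1))$. On $M^+\times M^+$, the two-point function of $\omega^{\rm n.s.}$ is therefore a component of that of $\varpi$. Its second covectors lie in $\mathcal V_T^-$, which avoids $\mathcal V_P^+$ over $M^+$. Theorem 3.6 completes the proof. ∎

**Remark 4.2.** The same criterion applies to selective updates, a question raised in [7, Section 8] and studied in [4]. Let $(\pi,\psi)$ be the GNS representation of $\varphi\circ\Theta$. Represent a probe effect by an operator $0\le Y\le1$ that commutes weakly with $\pi(\mathcal A(P)\otimes1)$ on the GNS domain, and suppose $p=(\psi,Y\psi)>0$. The conditioned state $\omega'(A)=(\psi,Y\pi(A\otimes1)\psi)/p$ obeys
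$$0\le\omega'(A^*A)\le\omega^{\rm n.s.}(A^*A)/p,$$
so it is Hadamard by Corollary 3.4(e).

## 5 Example: the neutral Proca field

Let $M$ be oriented and four-dimensional, and fix $m>0$. With the conventions of [7], $\delta=(-1)^p\star^{-1}\mathrm d\,\star$ on $p$-forms, and $K_p=m^2-\mathrm d\delta-\delta\mathrm d$ is normally hyperbolic. On one-forms put
$$P=m^2-\delta\mathrm d,\qquad D=1-m^{-2}\mathrm d\delta,\qquad K=K_1 .$$
Then $PD=DP=K$ and $E_P=E_KD$.

Let $\mathcal R$ be the set of $(x,k;x',-k')$ such that $k$ and $k'$ are nonzero null covectors, cotangent to a null geodesic joining $x$ to $x'$ and related by parallel transport along it. Put $\mathcal R^{\rm Had}=\mathcal R\cap(\mathcal N^+\times\mathcal N^-)$. We quote the fact that the Pauli–Jordan propagator of any normally hyperbolic operator has wavefront set $\mathcal R$; see [6], and [22, Theorem A.5] for bundles.

Since $D$ is everywhere characteristic, the formula $E_P=E_KD$ yields only the inclusion $\mathrm{WF}(E_P)\subset\mathcal R$. To reverse it, we recover a Klein–Gordon propagator from the field strength and its dual.

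**Theorem 5.1.** *$\mathrm{WF}(E_P)=\mathcal R$. In particular, $P$ is $\mathcal N^\pm$-decomposable.*

*Proof.* The operators $\mathrm d$, $\delta$ and $\star$ intertwine the $K_p$, and hence their Green operators. Since $D\delta=\delta$, we have $\mathrm dE_P\delta=E_{K_2}\mathrm d\delta$. In four dimensions $\star$ preserves two-forms, and $\star^{-1}\mathrm d\delta\,\star=\delta\mathrm d$ on them. Therefore $E_{K_2}K_2=0$ gives
$$m^2E_{K_2}=E_{K_2}(\mathrm d\delta+\delta\mathrm d)=\mathrm dE_P\delta+\star^{-1}(\mathrm dE_P\delta)\star .$$
By (W2), $\mathcal R=\mathrm{WF}(E_{K_2})\subset\mathrm{WF}(E_P)\subset\mathrm{WF}(E_K)=\mathcal R$. ∎

In the next theorem, (b) is the condition imposed on quasifree states in [17], and (c) is the condition of [9].

**Theorem 5.2.** *For a state on the bosonic algebra $\mathcal A(P)$, the following are equivalent:*

*(a) the state is $\mathcal N^+$-Hadamard;*

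*(b) $W$ is a distribution with $\mathrm{WF}(W)=\mathcal R^{\rm Had}$;*

*(c) $W=H\circ(1\otimes D)$ for a $K$-bisolution $H$ such that $\mathrm{WF}(H)=\mathcal R^{\rm Had}$ and $H-{}^tH-\mathrm iE_K$ is smooth.*

*Proof.* Each of (b) and (c) gives $\mathrm{WF}(W)\subset\mathcal N^+\times\mathcal N^-$, and hence (a) by Theorem 3.6. Conversely, (a) implies (b) by (3.3) and Theorem 5.1. It remains to deduce (c) from (a).

Call $F^+$ a *positive part* of a bidistribution $F$ if
$$\mathrm{WF}(F^+)\subset\mathcal N^+\times\mathcal N^-,\qquad\mathrm{WF}(F-F^+)\subset\mathcal N^-\times\mathcal N^+ .$$
Any two positive parts of $F$ differ by a smooth kernel. Since $\mathrm iE_P-W=-{}^tW$, the two-point function $W$ is a positive part of $\mathrm iE_P$.

Choose a properly supported pseudodifferential cutoff $Z$ separating the disjoint closed cones $\mathcal N^\pm$ [12, Section 18.1]. Thus $Z$ and $1-Z$ are tame and microlocal, with $Z^\bullet\mathcal N^+=(1-Z)^\bullet\mathcal N^-=\emptyset$. The operator $L=[K,\chi]E_K$ satisfies $LK=0$, $E_KL=E_K$ and $L^\bullet\mathcal N^\pm\subset\mathcal N^\pm$. Hence $H_0=\mathrm iE_K\circ(1\otimes ZL)$ is a $K$-bisolution, and $\mathrm iE_K-H_0=\mathrm iE_K\circ(1\otimes(1-Z)L)$. By (W4), $H_0$ is a positive part of $\mathrm iE_K$.

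Now set
$$H=W+H_0\circ\big(1\otimes(1-D)\big).$$
Here $H_0$ takes over the role played in [7] by an auxiliary scalar state. Both terms are $K$-bisolutions, because $K=PD=DP$. The identities
$$m^4(1-D)=P\mathrm d\delta,\qquad m^4(1-D)D=K\mathrm d\delta$$
give $H\circ(1\otimes D)=W$.

Furthermore, $H$ is a positive part of $\mathrm iE_P+\mathrm iE_K\circ(1\otimes(1-D))=\mathrm iE_K$, so $\mathrm{WF}(H)=\mathcal R^{\rm Had}$ by (W2). By antisymmetry of $E_K$, another positive part of $\mathrm iE_K$ is ${}^tH+\mathrm iE_K$. Therefore $H-{}^tH-\mathrm iE_K$ is smooth. ∎

## 6 Conclusion

The generalised Hadamard condition is a condition on the classical solutions dominated by a state. Once this is known, its stability under propagation, scattering, partial traces and measurement comes down to Lemma 3.5, which involves a single spacetime variable and no quantum theory.

Two extensions seem worth examining. For the analytic wavefront set, the uniform boundedness step would need to control constants that depend on the mode. For gauge theories, the two-point function is positive only on constrained test sections, so the definition of a mode would have to take the constraint into account.

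## References

1. H. Araki, On quasifree states of CAR and Bogoliubov automorphisms, Publ. RIMS **6** (1970) 385–442.
2. C. Bär, Green-hyperbolic operators on globally hyperbolic spacetimes, Commun. Math. Phys. **333** (2015) 1585–1615.
3. A. N. Bernal and M. Sánchez, Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes, Commun. Math. Phys. **257** (2005) 43–50.
4. M. Busti, *Measurements and state updates in quantum field theory*, Master's thesis, University of Bologna (2026).
5. A. P. Contini and A. Strohmaier, Hadamard states for spacetimes with timelike boundaries, arXiv:2609.13358.
6. J. J. Duistermaat and L. Hörmander, Fourier integral operators II, Acta Math. **128** (1972) 183–269.
7. C. J. Fewster, Hadamard states for decomposable Green-hyperbolic operators, Commun. Math. Phys.; arXiv:2503.12537, whose numbering we follow.
8. C. J. Fewster, Polarisation sets of Green operators for normally hyperbolic equations, arXiv:2503.12544.
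9. C. J. Fewster and M. J. Pfenning, A quantum weak energy inequality for spin-one fields in curved spacetime, J. Math. Phys. **44** (2003) 4480–4513.
10. C. J. Fewster and R. Verch, Quantum fields and local measurements, Commun. Math. Phys. **378** (2020) 851–889.
11. S. A. Fulling, M. Sweeny and R. M. Wald, Singularity structure of the two-point function in quantum field theory in curved spacetime, Commun. Math. Phys. **63** (1978) 257–264.
12. L. Hörmander, *The Analysis of Linear Partial Differential Operators*, Vols. I and III, Springer.
13. B. S. Kay, Sufficient conditions for quasifree states and an improved uniqueness theorem for quantum fields on space-times with horizons, J. Math. Phys. **34** (1993) 4519–4539.
14. B. S. Kay and R. M. Wald, Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon, Phys. Rep. **207** (1991) 49–136.
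15. I. Khavkine and V. Moretti, Algebraic QFT in curved spacetime and quasifree Hadamard states: an introduction, arXiv:1412.5945.
16. M. Molodyk, Classical and quantum scattering of massive Klein–Gordon fields in asymptotically flat spacetimes, arXiv:2610.17819.
17. V. Moretti, S. Murro and D. Volpe, The quantization of Proca fields on globally hyperbolic spacetimes: Hadamard states and Møller operators, Ann. Henri Poincaré **24** (2023) 3055–3111.
18. M. J. Radzikowski, Micro-local approach to the Hadamard condition in quantum field theory on curved space-time, Commun. Math. Phys. **179** (1996) 529–553.
19. H. Sahlmann and R. Verch, Microlocal spectrum condition and Hadamard form for vector-valued quantum fields in curved spacetime, Rev. Math. Phys. **13** (2001) 1203–1246.
20. K. Sanders, *Aspects of locally covariant quantum field theory*, PhD thesis, University of York (2008), arXiv:0809.4828.
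21. K. Sanders, Equivalence of the (generalised) Hadamard and microlocal spectrum condition for (generalised) free fields in curved spacetime, Commun. Math. Phys. **295** (2010) 485–501.
22. K. Sanders, The locally covariant Dirac field, Rev. Math. Phys. **22** (2010) 381–430.
23. K. Sanders, A note on spacelike and timelike compactness, Class. Quantum Grav. **30** (2013) 115014.
24. L. Schwartz, Sous-espaces hilbertiens d'espaces vectoriels topologiques et noyaux associés (noyaux reproduisants), J. Analyse Math. **13** (1964) 115–256.
25. A. Strohmaier, R. Verch and M. Wollenberg, Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh–Schlieder theorems, J. Math. Phys. **43** (2002) 5514–5530.
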